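\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\Ga}{\Gamma}
\newcommand{\bk}{\backslash}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\bx}{\mathbf x}
\newcommand{\bo}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\tEis}{\mu_{\widetilde{Eis}}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Equidistribution of shears]
{Equidistribution of shears by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

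\begin{abstract}
Kelmer and Kontorovich proved an asymptotic formula, with a power saving
and with an Eisenstein distribution as its constant term, for integrals
along shears of a cuspidal geodesic ray on a geometrically finite
hyperbolic surface. We give a short proof of their theorem, in finite and
infinite volume at once. A single integration by parts reduces the
estimate to the equidistribution of arcs of closed horocycles, with no
loss in the exponent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper gives a short proof of the theorem of Kelmer and Kontorovich
\cite{KK18} on the effective equidistribution of shears. A shear winds
around a cusp and crosses each closed horocycle at a very small angle, so a
derivative along the horocycles is nearly a derivative along the shear. A
test function minus its horocycle average is such a derivative, and mixing
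shows that its primitive is small. The estimate therefore follows from one
integration by parts. Eisenstein series are needed only afterwards, to
recognize the constant term.

\subsection{Statement of the Theorem}

Let $\Ga$ be a discrete, non-elementary, finitely generated subgroup of
$G=\PSL_2(\R)$ having a cusp, and let $\delta$ be its critical exponent.
The group is a {\bf lattice} if $\Ga\bk G$ has finite volume, and is
{\bf thin} otherwise. Put
\[
n_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
a_y=\begin{pmatrix}\sqrt y&0\\0&1/\sqrt y\end{pmatrix},\qquad
y_T=\frac1{\sqrt{T^2+1}},\qquad \mathfrak s_T=a_{y_T}n_T .
\]
Fix $\bx_0\in\Ga\bk G$ whose forward geodesic ray $\{\bx_0a_y:y>1\}$ ends
in a cusp. The right translate of this ray by $\mathfrak s_T$ is its
{\bf shear} at time $T$. It carries the measure
\[
\mu_T(\Psi):=\int_1^\infty\Psi(\bx_0\,a_y\,\mathfrak s_T)\,\frac{dy}y .
\]

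If $\Ga$ is a lattice, let $\mu$ be the Haar probability measure on
$\Ga\bk G$, and define $\Theta\in[\frac12,1)$ by requiring that
$\Theta(1-\Theta)$ be the bottom of the non-zero Laplace spectrum of
$\Ga\bk\bH$. If $\Ga$ is thin, set $\mu:=0$ and $\Theta:=\delta$.

\begin{thm}[Kelmer--Kontorovich]\label{thm:main}
Let $0<\eta<(1-\Theta)/3$, let $\Psi\in C_c^\infty(\Ga\bk G)$, and let
$|T|\ge2$.

{\bf Lattice Case:} With $\tEis$ the regularized Eisenstein distribution,
\[
\mu_T(\Psi)=\mu(\Psi)\log|T|+\tEis(\Psi)+O_\Psi(|T|^{-\eta}).
\]

{\bf Thin Case:} With $\mu_{Eis}$ the Eisenstein distribution,
\[
\mu_T(\Psi)=\mu_{Eis}(\Psi)+O_\Psi(|T|^{-\eta}).
\]
\end{thm}

Thus the exponent depends only on the spectral gap for a lattice, and only
on $\delta$ for a thin group. We add four remarks.

\begin{rmk}
The general form of the result \cite[\S3]{KK18} allows test functions with
polynomial decay in the cusp, and bounds the error by a Sobolev norm. This
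is the form we prove; see Theorem \ref{thm:equi}.
\end{rmk}

\begin{rmk}
The two distributions are defined in \S\ref{sec:eis}. They arise in the
proof in a more elementary shape. If $f_0(y)$ is the average of $\Psi$
over the closed horocycle through $\bx_0a_y$, then in both cases the
constant term is
\begin{equation}\label{eq:cE}
\cE(\Psi):=\int_0^\infty\Big(f_0(y)-\mu(\Psi)\bo_{\{y<1\}}\Big)\frac{dy}y .
\end{equation}
\end{rmk}

\begin{rmk}
The argument of \cite{KK18} yields any $\eta<(1-\Theta)/7$. Our range is
larger because nothing is lost in passing from horocycles to shears. We do
not pursue the best exponents, for which see the spectral treatment in
\cite{KK20}.
\end{rmk}

\begin{rmk}\label{rmk:history}
The problem goes back to Duke, Rudnick and Sarnak \cite{DRS93}. For
lattices, Oh and Shah \cite{OS14} found the logarithmic term with a bounded
error. The constant term, the power saving and the thin case are due to
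\cite{KK18}.

Recently Zhang \cite{Zha26} showed that mixing alone gives a power saving,
with the constant term expressed through horocycle averages much as in
\eqref{eq:cE}. That work concerns arithmetic lattices over any number
field, and compactly supported functions invariant under a maximal compact
subgroup. It proves separate equidistribution statements in a ``focusing''
and a ``generic'' range, and assembles them on a compactification. Zhang
also reports that Oh and Shah independently obtained a smoothed count with
a secondary term, using Str\"ombergsson's theorem on horocycle arcs
\cite{Str04}; we have not seen that argument.
\end{rmk}

\subsection{Outline of the Proof and Paper}

We keep the two stages of \cite{KK18}: the shear is first compared with a
``strip'' made of closed horocycles, and the strip integral is then
evaluated. We also start from the same standard fact, the equidistribution
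of horocycle arcs, which we prove in full by Margulis's thickening
argument. The simplification lies within the two stages.

In \cite{KK18}, the first stage derives decay of Fourier coefficients from
horocycle arcs, truncates the shear, cuts it into pieces and straightens
them, integrates each Fourier mode by parts on each piece, and balances
high against low frequencies. Our observation is that one can integrate by
parts \emph{first}, along the whole shear. This is the identity
\eqref{eq:key}, and it makes all the other steps unnecessary. It also avoids
the division into ranges used in \cite{Zha26}.

The second stage of \cite{KK18}, for lattices, uses Mellin inversion, a
contour shift past the residual spectrum, and a mean-square bound on the
critical line. This gives a finer expansion of the strip integral than the
theorem requires. Here the constant is \eqref{eq:cE} by inspection. We
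identify it by the Rankin--Selberg unfolding that links closed horocycles
to Eisenstein series in \cite{Zag81,Sar81}, used only near $s=1$.

Section \ref{sec:prelim} states the background we quote and proves the
estimate for arcs. The theorem is proved in \S\ref{sec:shears}. Section
\ref{sec:comp} contains two complements, which the proof does not need.

\subsection{Notation}

Implied constants may depend on $\Ga$, $\bx_0$ and the chosen exponents.
Any dependence on $\Psi$ is shown by a subscript. We write $\bo$ for
indicator functions. Section numbers in \cite{KK18} refer to its June 2015
arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometry and Coordinates}

Under our hypotheses $\frac12<\delta\le1$, and $\delta=1$ exactly when
$\Ga$ is a lattice \cite{Pat76}. After conjugating $\Ga$ we may, and do,
assume that $\bx_0$ is the identity coset. Then $\infty$ is a cusp, with
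stabilizer $\Ga_\infty=\{n_{j\omega}:j\in\Z\}$ for some $\omega>0$. Write
\[
\bar n_v=\begin{pmatrix}1&0\\v&1\end{pmatrix},\qquad
k_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta
\end{pmatrix},\qquad
\chi_m(k_\theta)=e^{2im\theta}\quad(m\in\Z).
\]
The $\chi_m$ are the characters of $K=\{k_\theta\}$. Every $g\in G$ is
uniquely $n_xa_yk$, and we write $y=y(g)$, $k=k(g)$. Haar measure is
$dg=y^{-2}dx\,dy\,dk$, where $dk$ has mass one. The pairing
$\langle v,w\rangle$ means $\int_{\Ga\bk G}v\,\overline w\,dg$.

\subsection{Representation Theory}

Let $\pi$ denote right translation. Fix a basis of the Lie algebra of $G$,
and for smooth $\Psi$ on $\Ga\bk G$ put
\[
\cS_{p,d}(\Psi):=\sum_D\|D\Psi\|_{L^p(\Ga\bk G)},\qquad
\cS_d(\Psi):=\cS_{2,d}(\Psi)+\cS_{\infty,d}(\Psi),
\]
where $D$ runs over the monomials of degree at most $d$ in the basis.

Let $L^2_0$ be the orthogonal complement of the constants in
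$L^2(\Ga\bk G)$ if $\Ga$ is a lattice, and all of $L^2(\Ga\bk G)$ if $\Ga$
is thin. The Laplace spectrum on the $K$-invariant part of $L^2_0$ starts
at $\Theta(1-\Theta)$; for thin groups this is the theorem of Patterson and
Sullivan \cite{Pat76,Sul84}. The standard bound on matrix coefficients
therefore reads as follows.

\begin{thm}[{\cite{CHH88,Sha00}; see \cite[\S9.1]{Ven10}}]\label{thm:mix}
Let $0<\beta<1-\Theta$. If $v,w\in L^2_0$ are eigenvectors of $K$, then
$|\langle\pi(a_y)v,w\rangle|\ll y^\beta\|v\|_2\|w\|_2$ for $0<y\le1$.
\end{thm}

By Cauchy--Schwarz and Parseval, the $L^2$ norms of the $K$-components of a
smooth function $v$ have sum $O(\cS_{2,1}(v))$. Hence, for
$w\in C_c^\infty(\Ga\bk G)$ of integral one and $0<y\le1$,
\begin{equation}\label{eq:mix}
\int_{\Ga\bk G}\Psi(ga_y)\,w(g)\,dg
=\mu(\Psi)+O\big(y^\beta\,\cS_{2,1}(\Psi)\,\cS_{2,1}(w)\big).
\end{equation}

\subsection{Eisenstein Series}\label{sec:eis}

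For $m\in\Z$, the series
\[
E_m(g,s):=\frac1\omega\sum_{\gamma\in\Ga_\infty\bk\Ga}
y(\gamma g)^s\,\chi_m(k(\gamma g))
\]
converges absolutely and locally uniformly for $\Re s>\delta$. If $\Ga$ is
a lattice, set
\[
\widetilde E_0(g,s):=E_0(g,s)-\frac1{\vol(\Ga\bk G)\,(s-1)} .
\]
If $m\ne0$, or if $\Ga$ is thin, set $\widetilde E_m:=E_m$.

For lattices we quote one classical fact \cite{Kub73,Hej83}.
\begin{itemize}
\item[(E)] Each $\widetilde E_m(g,s)$ continues holomorphically to a
neighborhood of $s=1$. For fixed $m$ and fixed small $r>0$, uniformly in
$|s-1|\le r$, it is bounded on compact sets, is $O(y^{1+r})$ in the cusp
$\infty$, and is $O(y^r)$ in every other cusp. Here $y$ is the height in
the cusp concerned.
\end{itemize}
(On the circle $|s-1|=r$ these bounds are read from the Fourier expansion,
whose constant term is a multiple of $y^{1-s}$, plus $y^s/\omega$ at the
cusp $\infty$. The maximum principle extends them to the disc.)

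The distributions in Theorem \ref{thm:main} are defined by
\begin{equation}\label{eq:muEis}
\tEis(\Psi):=\sum_{m\in\Z}\big\langle\Psi,\widetilde E_m(\cdot,1)\big\rangle .
\end{equation}
For thin $\Ga$ nothing has been subtracted, and \eqref{eq:muEis} is also
written $\mu_{Eis}(\Psi)$. The $m$-th term pairs the $m$-th $K$-component
of $\Psi$ with the Eisenstein series of the same weight, so these are the
distributions of \cite[\S3.2]{KK18}, written on $G$ instead of $\bH$. Their
convergence is part of what we prove. If $\Psi$ is $K$-invariant, only the
term $m=0$ survives.

\subsection{Arcs of Closed Horocycles}

Fix $0<\eta<(1-\Theta)/3$. The next proposition is our only use of mixing.
Both it and its method of proof are standard; see \cite{Mar04,EM93,KM96}
and \cite[\S2.7]{KK18}.

\begin{prop}\label{prop:arc}
For all smooth $\Psi$ with $\cS_1(\Psi)<\infty$, all $0\le x\le\omega$, and
all $y>0$,
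\[
\int_0^x\Psi(n_ua_y)\,du=x\,\mu(\Psi)+O\big(\cS_1(\Psi)\,y^\eta\big).
\]
\end{prop}

\begin{proof}
This is trivial for $y\ge1$. Let $y<1$ and put $\vep=y^\eta$, so that
$y<\vep<1$. Fix a non-zero smooth $\phi\ge0$ supported in $[-1,1]$. In the
coordinates $h=n_ra_{e^t}\bar n_v$, which parametrize an open subset of
$G$, define
\[
\rho(h):=c\,\vep^{-2}\phi(r/\vep)\,\phi(t/\vep)\,\phi(v),
\]
with $c\asymp1$ chosen to make $\int_G\rho=1$. Since
$n_uha_y=n_{u+r}a_y\cdot a_{e^t}\bar n_{vy}$, every $h$ in the support of
$\rho$ satisfies
\begin{equation}\label{eq:thick}
\int_0^x\Psi(n_uha_y)\,du
=\int_0^x\Psi(n_ua_y)\,du+O\big(\vep\,\cS_{\infty,1}(\Psi)\big).
\end{equation}

For $0\le u\le\omega$ let $w_u(g):=\sum_{\gamma\in\Ga}\rho(n_{-u}\gamma g)$.
At each point only $O(1)$ terms are non-zero, because
$\rho(n_{-u}\,\cdot)$ is supported in a fixed compact set. The function
$\rho$ and its first derivatives are $O(\vep^{-3})$, and its support has
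measure $O(\vep^2)$. Hence $\cS_{2,1}(w_u)\ll\vep^{-2}$, and
\eqref{eq:mix} with $\beta=3\eta$ gives
\[
\int_G\Psi(n_uha_y)\rho(h)\,dh=\int_{\Ga\bk G}\Psi(ga_y)w_u(g)\,dg
=\mu(\Psi)+O\big(\vep\,\cS_{2,1}(\Psi)\big).
\]
Now integrate \eqref{eq:thick} against $\rho(h)\,dh$.
\end{proof}

\section{Equidistribution of Shears}\label{sec:shears}

Call a smooth function $\Psi$ on $\Ga\bk G$ {\bf admissible} if
$\cS_1(\Psi)<\infty$ and there are $C,\alpha>0$ such that
\begin{equation}\label{eq:decay}
|\Psi(n_xa_yk)|\le Cy^{-\alpha}\qquad(x\in\R,\ y>C,\ k\in K).
\end{equation}
In \cite{KK18} the same decay is also required of two $K$-derivatives of
$\Psi$, and the error term there is finite only if $\cS_1(\Psi)$ is. The
following statement contains both cases of Theorem \ref{thm:main}, since
$\mu=0$ and $\tEis=\mu_{Eis}$ for thin groups.

\begin{thm}\label{thm:equi}
Let $0<\eta<(1-\Theta)/3$. For admissible $\Psi$ and $|T|\ge2$,
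\[
\mu_T(\Psi)=\mu(\Psi)\log|T|+\tEis(\Psi)+O\big(\cS_2(\Psi)\,|T|^{-\eta}\big).
\]
The implied constant does not depend on $C$ or $\alpha$.
\end{thm}

A version with $\cS_1$ in the error term is given in \S\ref{sec:one}. For
the proof, put
\[
f(x,y):=\Psi(n_xa_y),\qquad f_0(y):=\frac1\omega\int_0^\omega f(x,y)\,dx .
\]
The function $f$ has period $\omega$ in $x$. Because
$a_yn_T=n_{Ty}a_y$, the shear is the ray $x=Ty$, $y>y_T$, and
\begin{equation}\label{eq:ray}
\mu_T(\Psi)=\int_{y_T}^\infty f(Ty,y)\,\frac{dy}y .
\end{equation}
The two stages are as follows.

\begin{thm}[From the shear to the strip]\label{thm:stage1}
For admissible $\Psi$ and $|T|\ge2$,
\[
\mu_T(\Psi)=\int_{y_T}^\infty f_0(y)\,\frac{dy}y
+O\big(\cS_2(\Psi)\,|T|^{-\eta}\big).
\]
\end{thm}

\begin{thm}[The strip integral]\label{thm:stage2}
For admissible $\Psi$, the integrals and the sum in \eqref{eq:muEis}
converge absolutely, and for $0<Y\le1$,
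\[
\int_Y^\infty f_0(y)\,\frac{dy}y
=\mu(\Psi)\log\frac1Y+\tEis(\Psi)+O\big(\cS_1(\Psi)\,Y^\eta\big).
\]
\end{thm}

Theorem \ref{thm:equi} results on taking $Y=y_T$, since
$\log(1/y_T)=\log|T|+O(T^{-2})$.

\subsection{Stage 1: Proof of Theorem \ref{thm:stage1}}

Introduce the primitive
\[
F(x,y):=\int_0^x\big(f(u,y)-f_0(y)\big)\,du .
\]
The integrand has mean zero, so $F$ also has period $\omega$ in $x$. The
next lemma is pure calculus, and applies to any $C^1$ function $f$ on
$(\R/\omega\Z)\times(0,\infty)$.

\begin{lem}\label{lem:parts}
Suppose that $|F|+|y\,\partial_yF|\le By^\kappa$ everywhere, where
$0\le\kappa\le\frac12$. Then for $T\ne0$ and $0<Y<Y'$,
\[
\left|\int_Y^{Y'}\big(f(Ty,y)-f_0(y)\big)\frac{dy}y\right|
\le\frac{4B\,Y^{\kappa-1}}{|T|}.
\]
\end{lem}

\begin{proof}
By the chain rule,
\begin{equation}\label{eq:key}
T\cdot\frac{f(Ty,y)-f_0(y)}y
=\frac d{dy}\left[\frac{F(Ty,y)}y\right]
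+\frac{(F-y\,\partial_yF)(Ty,y)}{y^2}.
\end{equation}
Integrate over $[Y,Y']$. Each of the two boundary terms is at most
$BY^{\kappa-1}$ in absolute value, and the last term contributes at most
$B\int_Y^\infty y^{\kappa-2}dy\le2BY^{\kappa-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stage1}]
For $0\le x\le\omega$, apply Proposition \ref{prop:arc} to the arcs $[0,x]$
and $[0,\omega]$. The main terms cancel in $F$, leaving
\begin{equation}\label{eq:F}
F(x,y)\ll\cS_1(\Psi)\,y^\eta\qquad(y>0).
\end{equation}
By periodicity this holds for all real $x$. Let
$H\Psi(g):=\frac d{dt}\Psi(ga_{e^t})\big|_{t=0}$. Then $y\,\partial_yF$ is
the primitive formed from $H\Psi$ in place of $\Psi$, so the same argument
gives $y\,\partial_yF\ll\cS_2(\Psi)y^\eta$. Now use Lemma \ref{lem:parts}
with $\kappa=\eta$ and $Y=y_T\asymp1/|T|$, and let $Y'\to\infty$. The
integrals of $f$ and of $f_0$ converge by \eqref{eq:decay}, and
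\eqref{eq:ray} gives the claim.
\end{proof}

\subsection{Stage 2: Proof of Theorem \ref{thm:stage2}}

\subsubsection{The asymptotic formula}
For $k\in K$ set
\[
c(y,k):=\frac1\omega\int_0^\omega\Psi(n_xa_yk)\,dx-\mu(\Psi)\bo_{\{y<1\}} .
\]
We have $\mu(\pi(k)\Psi)=\mu(\Psi)$ and $\cS_1(\pi(k)\Psi)\ll\cS_1(\Psi)$.
So Proposition \ref{prop:arc} gives $c(y,k)\ll\cS_1(\Psi)y^\eta$ for
$y<1$. Together with \eqref{eq:decay}, this shows that
\begin{equation}\label{eq:c}
c(y,k)\ll_\Psi b(y):=\min(y^\eta,y^{-\alpha})\qquad(y>0,\ k\in K).
\end{equation}
In particular the integral $\cE(\Psi)=\int_0^\infty c(y,e)\,dy/y$ of
\eqref{eq:cE} converges absolutely, and
\[
\int_Y^\infty f_0(y)\,\frac{dy}y
=\mu(\Psi)\log\frac1Y+\cE(\Psi)-\int_0^Yc(y,e)\,\frac{dy}y .
\]
The last integral is $O(\cS_1(\Psi)Y^\eta)$. This is the required formula
with $\cE(\Psi)$ as its constant term.

\subsubsection{Identifying the constant}
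Let $c_m(y):=\int_Kc(y,k)\overline{\chi_m(k)}\,dk$. We claim that
\begin{equation}\label{eq:mode}
\big\langle\Psi,\widetilde E_m(\cdot,1)\big\rangle
=\int_0^\infty c_m(y)\,\frac{dy}y .
\end{equation}
For real $s>\delta$, unfolding gives
\begin{equation}\label{eq:unfold}
\big\langle\Psi,E_m(\cdot,s)\big\rangle
=\frac1\omega\int_0^\infty\!\!\int_K\int_0^\omega
\Psi(n_xa_yk)\,\overline{\chi_m(k)}\,y^{s-1}\,dx\,dk\,\frac{dy}y,
\end{equation}
provided the right side converges absolutely, in which case so does the
left.

Suppose that $\Ga$ is thin. Proposition \ref{prop:arc} applied to
$|\pi(k)\Psi|^2$, followed by Cauchy--Schwarz, gives
$\int_0^\omega|\Psi(n_xa_yk)|\,dx\ll_\Psi y^{\eta/2}$. By this and
\eqref{eq:decay} we may take $s=1$ in \eqref{eq:unfold}, which is then
\eqref{eq:mode}.

Suppose that $\Ga$ is a lattice. Since $\Psi$ is bounded and satisfies
\eqref{eq:decay}, formula \eqref{eq:unfold} holds for $1<s<1+\alpha$. When
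$m=0$, subtract $\mu(\Psi)/(s-1)=\mu(\Psi)\int_0^1y^{s-1}\,dy/y$ from both
sides. For every $m$ we obtain
\[
\big\langle\Psi,\widetilde E_m(\cdot,s)\big\rangle
=\int_0^\infty c_m(y)\,y^{s-1}\,\frac{dy}y .
\]
Let $s\to1^+$. Dominated convergence applies on the right by \eqref{eq:c},
and on the left by \eqref{eq:decay} and (E) with $r<\min(\alpha,1)$. This
proves \eqref{eq:mode}.

It remains to sum over $m$. The function $c(y,\cdot)$ is smooth, with
derivative bounded uniformly in $y$. Hence $\sum_mc_m(y)=c(y,e)$ and
$\sum_mm^2|c_m(y)|^2\ll_\Psi1$. Put $M=b(y)^{-2/3}\ge1$. Using
\eqref{eq:c} for $|m|\le M$ and Cauchy--Schwarz for $|m|>M$, we get
\[
\sum_m|c_m(y)|\ll_\Psi Mb(y)+M^{-1/2}\ll b(y)^{1/3},
\]
which is integrable against $dy/y$. So the sum of \eqref{eq:mode} over $m$
converges absolutely, and $\tEis(\Psi)=\cE(\Psi)$. This proves Theorem
\ref{thm:stage2}, and with it Theorems \ref{thm:equi} and \ref{thm:main}.
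\qed

\section{Two Complements}\label{sec:comp}

\subsection{One Derivative Suffices}\label{sec:one}

The theorem in \cite{KK18} is stated with an unspecified Sobolev norm of
finite order, but the norm produced by its proof has order one. Lemma
\ref{lem:parts} gives this too, with any exponent below $(1-\Theta)/6$.

\begin{prop}
The error term in Theorem \ref{thm:equi} may be replaced by
\[
O\big(\cS_1(\Psi)\,|T|^{-\eta/2}\log|T|\big).
\]
\end{prop}

\begin{proof}
Only Stage 1 used a second derivative. Normalize $\cS_1(\Psi)=1$, put
$\vep=|T|^{-\eta/2}$, and write $f=f^\sharp+f^\flat$, where
\[
f^\sharp(x,y):=\frac1\vep\int_0^\vep f(x,e^ty)\,dt .
\]
We bound the contribution of each part to
$\int_{y_T}^\infty(f(Ty,y)-f_0(y))\,dy/y$.

The primitive attached to $f^\sharp$ is
$F^\sharp(x,y)=\vep^{-1}\int_0^\vep F(x,e^ty)\,dt$, and
\[
y\,\partial_yF^\sharp(x,y)=\vep^{-1}\big(F(x,e^\vep y)-F(x,y)\big).
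\]
By \eqref{eq:F}, Lemma \ref{lem:parts} applies with $\kappa=\eta$ and
$B\ll1/\vep$. So $f^\sharp$ contributes $O(|T|^{-\eta}/\vep)=O(\vep)$.

Since $y\,\partial_yf\ll1$, we have $f^\flat\ll\vep$ and
$y\,\partial_yf^\flat\ll1$. The range $y_T\le y\le y_T/\vep$ thus
contributes $O(\vep\log(1/\vep))$ trivially. The remaining range
contributes $O(\vep)$, by Lemma \ref{lem:parts} with $\kappa=0$, $B\ll1$
and $Y=y_T/\vep$.
\end{proof}

\subsection{The Thin Case Without Mixing}

For thin groups and compactly supported test functions, the convergence of
the Eisenstein series can replace Theorem \ref{thm:mix}. This improves the
exponent, and shows directly why no spectral gap is involved.

\begin{prop}
The thin case of Theorem \ref{thm:main} holds for every $0<\eta<1-\delta$.
\end{prop}

\begin{proof}
Put $s=1-\eta>\delta$. Let $\Omega\subset\Ga\bk\bH$ be the compact set of
points within distance $1$ of the projection of the support of $\Psi$. If
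$\Psi(n_xa_yk)\ne0$, then $x+it$ projects into $\Omega$ for all
$y\le t\le2y$. Therefore, uniformly in $y>0$ and $k\in K$,
\[
y^{s-1}\int_0^\omega|\Psi(n_xa_yk)|\,dx
\ll_\Psi\int_0^\infty\!\!\int_0^\omega\bo_\Omega(x+it)\,t^s\,\frac{dx\,dt}{t^2}
=\omega\,\big\langle\bo_\Omega,E_0(\cdot,s)\big\rangle<\infty .
\]
So the conclusion of Proposition \ref{prop:arc} holds, with error
$O_\Psi(y^\eta)$, for all $K$-translates of $\Psi$. The same applies to
$H\Psi$ and $|\Psi|^2$. These are the only uses of that proposition in
\S\ref{sec:shears}, and $\eta<\frac12$, so the proof there applies
unchanged.
\end{proof}

\begin{thebibliography}{CHH88}

\bibitem[CHH88]{CHH88}
M.~Cowling, U.~Haagerup, and R.~Howe.
Almost $L^2$ matrix coefficients.
{\em J. Reine Angew. Math.}, 387:97--110, 1988.

\bibitem[DRS93]{DRS93}
W.~Duke, Z.~Rudnick, and P.~Sarnak.
Density of integer points on affine homogeneous varieties.
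{\em Duke Math. J.}, 71(1):143--179, 1993.

\bibitem[EM93]{EM93}
A.~Eskin and C.~McMullen.
Mixing, counting, and equidistribution in Lie groups.
{\em Duke Math. J.}, 71(1):181--209, 1993.

\bibitem[Hej83]{Hej83}
D.~A. Hejhal.
{\em The Selberg Trace Formula for $\PSL(2,\R)$, Vol.~2}.
Lecture Notes in Math. 1001. Springer, 1983.

\bibitem[KK18]{KK18}
D.~Kelmer and A.~Kontorovich.
Effective equidistribution of shears and applications.
{\em Math. Ann.}, 370:381--421, 2018. {\tt arXiv:1506.05534}.

\bibitem[KK20]{KK20}
D.~Kelmer and A.~Kontorovich.
Exponents for the equidistribution of shears and applications.
{\em J. Number Theory}, 208:1--46, 2020. {\tt arXiv:1802.09452}.

\bibitem[KM96]{KM96}
D.~Y. Kleinbock and G.~A. Margulis.
Bounded orbits of nonquasiunipotent flows on homogeneous spaces.
In {\em Sinai's Moscow Seminar on Dynamical Systems}, Amer. Math. Soc.
Transl. Ser.~2, vol.~171, pages 141--172, 1996.

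\bibitem[Kub73]{Kub73}
T.~Kubota.
{\em Elementary Theory of Eisenstein Series}.
Kodansha and Halsted Press, 1973.

\bibitem[Mar04]{Mar04}
G.~A. Margulis.
{\em On Some Aspects of the Theory of Anosov Systems}.
Springer Monographs in Mathematics. Springer, 2004.

\bibitem[OS14]{OS14}
H.~Oh and N.~A. Shah.
Limits of translates of divergent geodesics and integral points on
one-sheeted hyperboloids.
{\em Israel J. Math.}, 199(2):915--931, 2014.

\bibitem[Pat76]{Pat76}
S.~J. Patterson.
The limit set of a Fuchsian group.
{\em Acta Math.}, 136:241--273, 1976.

\bibitem[Sar81]{Sar81}
P.~Sarnak.
Asymptotic behavior of periodic orbits of the horocycle flow and
Eisenstein series.
{\em Comm. Pure Appl. Math.}, 34(6):719--739, 1981.

\bibitem[Sha00]{Sha00}
Y.~Shalom.
Rigidity, unitary representations of semisimple groups, and fundamental
groups of manifolds with rank one transformation group.
{\em Ann. of Math. (2)}, 152(1):113--182, 2000.

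\bibitem[Str04]{Str04}
A.~Str\"ombergsson.
On the uniform equidistribution of long closed horocycles.
{\em Duke Math. J.}, 123:507--547, 2004.

\bibitem[Sul84]{Sul84}
D.~Sullivan.
Entropy, Hausdorff measures old and new, and limit sets of geometrically
finite Kleinian groups.
{\em Acta Math.}, 153:259--277, 1984.

\bibitem[Ven10]{Ven10}
A.~Venkatesh.
Sparse equidistribution problems, period bounds and subconvexity.
{\em Ann. of Math. (2)}, 172(2):989--1094, 2010.

\bibitem[Zag81]{Zag81}
D.~Zagier.
Eisenstein series and the Riemann zeta function.
In {\em Automorphic Forms, Representation Theory and Arithmetic (Bombay,
1979)}, pages 275--301. Tata Inst. Fund. Res., 1981.

\bibitem[Zha26]{Zha26}
R.~Zhang.
Effective count of integer points on ternary affine quadrics and effective
equidistribution.
Preprint, 2026. {\tt arXiv:2603.21080}.

\end{thebibliography}

\end{document}
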